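\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NW}{\mathrm{NW}}

\begin{document}

\title{\textsf{A shoelace formula for the tropical critical points of a matroid}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila-Mantilla, Eur, and Penaguiao showed that the beta invariant counts the solutions of $x_i+y_i=w_i$ on the Bergman fans of an affine matroid and its dual. We replace these equations by arbitrary tropical plane curves, one for each element, and count the solutions for every matroid. The answer is a sum over greedy bases that generalizes both Crapo's formula for the beta invariant and the shoelace formula for the area of a polygon. Curves dual to a quadrilateral give the Tutte polynomial. More generally, we intersect $\Sigma_M\times\Sigma_{M^\perp}$ with any product of plane tropical cycles, and we give a less explicit formula when $M^\perp$ is replaced by an arbitrary matroid.
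\end{abstract}

\section{\textsf{Introduction}}

Let $M$ be a matroid of rank $r$ on a set $E$ of size $n$, with Bergman fan $\Sigma_M\subseteq\R^E$, and let $e$ be neither a loop nor a coloop. Answering a question of Sturmfels, Ardila-Mantilla, Eur, and Penaguiao \cite{AEP} proved that for generic $w$ the system
\begin{equation}\label{eq:AEP}
(0,x)\in\Sigma_M,\qquad y\in\Sigma_{(M/e)^\perp},\qquad x_i+y_i=w_i\quad(i\in E-e)
\end{equation}
has exactly $\beta(M)$ solutions. This system confines each pair $(x_i,y_i)$ to a line of slope $-1$, and the normalization $x_e=0$ is a vertical line. We ask what happens for all other curves.

\begin{prob}\label{problem}
For each $i\in E$, let $Z_i\subseteq\R^2$ be a tropical fan curve, the origin, or the whole plane, with $\sum_i\dim Z_i=n$.
\begin{enumerate}
\item \emph{(Combinatorial version)} Translate each $Z_i$ generically. Count, with multiplicity, the pairs $x\in\Sigma_M$ and $y\in\Sigma_{M^\perp}$ such that $(x_i,y_i)\in Z_i$ for all $i$.
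\item \emph{(Geometric version)} Compute the degree of the stable intersection
\[
D(M;Z):=\deg\Big((\Sigma_M\times\Sigma_{M^\perp})\cdot\prod_{i\in E}Z_i\Big).
\]
\end{enumerate}
\end{prob}

The two numbers agree by the fan displacement rule. They vanish if $M$ has a loop or a coloop, and they are multiplicative over connected components, where a component on which the dimensions do not match contributes $0$. So it suffices to treat connected matroids with $n\ge2$.

Let $P$, $A$, and $S$ be the sets of elements for which $Z_i$ is a point, a curve, and the plane, so that $|P|=|S|$. For $i\in A$, let $R_i$ list the primitive vectors of the rays of $Z_i$, each multiplied by its weight. These vectors add up to zero. They are the inner edge normals of the Newton polygon of $Z_i$, scaled by lattice length. Sums over $\rho$ will run over all tuples of vectors $\rho_i=(\rho_i^x,\rho_i^y)\in R_i$ for $i\in A$. For $B\subseteq A$ and $X\subseteq Y\subseteq A$, put
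\[
\rho^B=\prod_{b\in B}\rho_b^y\prod_{c\in A-B}\rho_c^x,
\qquad
\wt_Y(X)=\prod_{b\in X}|\rho_b^y|\prod_{c\in Y-X}|\rho_c^x|.
\]
For a matroid $M'$ on $Y$, let $\min_\rho(M')$ be the minimum of $\wt_Y$ over its bases. We divide the plane into the quadrants
\[
\NE=\{x>0,\,y>0\},\ \ \SE=\{x>0,\,y\le0\},\ \ \SW=\{x\le0,\,y\le0\},\ \ \NW=\{x\le0,\,y>0\}.
\]
Our main theorem solves Problem \ref{problem} in full.

\begin{thm}\label{thm:main}
Let $M$ be a connected matroid with $n\ge2$ elements.
\begin{enumerate}
\item \emph{(Curves)} Suppose every $Z_i$ is a curve. Let $B_{\rm cw}(\rho)$ and $B_{\rm ccw}(\rho)$ be the lexicographically first bases of $M$ when $E$ is sorted by the clockwise, respectively counterclockwise, angle in $[0,2\pi)$ from $(1,0)$ to $\rho_i$. Ties are broken arbitrarily. Then
\[
D(M;Z)=(-1)^n\sum_{\rho:\ \text{no }\rho_i\in\NE}\rho^{B_{\rm cw}(\rho)}\ -\sum_{\rho:\ \text{all }\rho_i\in\NE}\rho^{B_{\rm ccw}(\rho)}.
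\]
\item \emph{(Points, curves, and planes)} Given $\rho$, let $F,K,G\subseteq A$ index its vectors in $\SE,\SW,\NW$. Call $X\subseteq K$ \emph{feasible} if $X\cup P$ and $X\cup S$ are both bases of $M/F\setminus G$. Put
\[
\Phi(\rho)=(-1)^{|F|-r(F)+r-r(E-G)}\ {\min}_\rho(M|F)\cdot\max_{X\text{ feasible}}\wt_K(X)\cdot{\min}_\rho\big(M/(E-G)\big),
\]
where an empty maximum is $0$. Then
\[
D(M;Z)=\sum_{\rho:\ \text{no }\rho_i\in\NE}\Phi(\rho)\ -\sum_{\rho:\ \text{all }\rho_i\in\NE}{\min}_\rho(M),
\]
where the second sum is present only if $A=E$.
\end{enumerate}
\end{thm}

For $M=U_{1,2}$ the degree is the mixed area of two polygons, and part 1 is a form of the shoelace formula. We record two other special cases. The first allows arbitrary integer slopes in \eqref{eq:AEP}.

\begin{cor}\label{cor:slopes}
Let $M$ be as in Theorem \ref{thm:main}, let $e\in E$, and let $d\in\Z^{E-e}$. Replace the equations in \eqref{eq:AEP} by $d_ix_i+y_i=w_i$. For generic $w$, the number of solutions, counted with multiplicity, is
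\[
(-1)^{r-1}\sum_{\substack{F\subseteq\{i\,:\,d_i>0\}\\ e\notin\cl(F)}}(-1)^{|F|}\,g(M|F)\,g\big(M/(F\cup e)\big).
\]
Here $g(M')=\prod_{b\in B}d_b$ for a basis $B$ of $M'$ minimizing $\sum_{b\in B}d_b$. For $d=(1,\dots,1)$ this number is $\beta(M)$.
\end{cor}

\begin{cor}\label{cor:tutte}
Let $M$ be as in Theorem \ref{thm:main}, with Tutte polynomial $T_M$. Let $k,l>0$ and $\xi,\eta\ge0$ be integers satisfying the convexity condition $(\xi-k)(\eta-l)\le kl$. If every $Z_i$ has Newton polygon $\operatorname{conv}\{(0,0),(\xi,0),(k,l),(0,\eta)\}$, then
\[
D(M;Z)=k^r\,l^{\,n-r}\,T_M(\xi/k,\ \eta/l).
\]
\end{cor}

Theorem \ref{thm:main} is a formula of Bernstein--Kushnirenko type. Suppose $L\subseteq\C^E$ realizes $M$, and $C_i\subset(\C^*)^2$ is a curve with tropicalization $Z_i$. Then $L\times L^\perp$ meets a generic torus translate of $\prod_iC_i$ in $D(M;Z)$ points \cite[Section 3.6]{MS}. When $C_i$ is the graph of a derivative $f_i'$, the intersection with $\prod_iC_i$ describes the critical points of $\sum_if_i(X_i)$ on $L$. When $M$ is graphic, it describes the states of an electrical network with nonlinear current--voltage laws $C_i$. By \cite{FS} and the K\"unneth formula, the numbers in part 2 determine the class of the closure of $L\times L^\perp$ in every product of $n$ smooth complete toric surfaces.

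Several cases were known. The theorem of \cite{AEP} is the case $d=(1,\dots,1)$ of Corollary \ref{cor:slopes}. It extends a result for realizable matroids in \cite{ABFKST} that rests on Varchenko's theorem \cite{Var}. For complex linear spaces, Sturmfels and Uhler \cite{SU} and Eur, Fife, Samper, and Seynnaeve \cite{EFSS} found the counts $T_M(1,0)$ and $k^rT_M(1-1/k,0)$ for equations arising from Gaussian models. These are the values of Corollary \ref{cor:tutte} at the Newton polygons of their equations. Other intersection numbers involving a matroid and its dual give the $h$-vector of the broken circuit complex \cite{ADH}, the Tutte polynomial \cite{BEST}, Speyer's $g$-polynomial \cite{FSS}, and polar degrees \cite{BKW}. We are not aware of an earlier formula for arbitrary curves, even for realizable matroids. Unlike \cite{AEP}, we obtain a signed formula and not a bijection.

In another direction, Clarke, Dewar, Gallet, Grasegger, Green Tripp, and Smith \cite{CDGGGS} keep the equation $x+y=w$ and allow two unrelated matroids. They compute the resulting \emph{flip product} by a recursion. Theorem \ref{thm:pairs} below treats unrelated matroids and arbitrary curves at the same time.

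In Section \ref{sec:prelim} we split the intersection number into one signed count for each basis. In Section \ref{sec:proof} we assemble these counts into topological degrees, and we evaluate the degrees by rotating the vectors $\rho_i$. This proves Theorem \ref{thm:main} and its corollaries. Section \ref{sec:pairs} deals with arbitrary pairs of matroids.

\section{\textsf{Notation and preliminaries}}\label{sec:prelim}

We refer to \cite{Oxley} for matroids and to \cite{MS} for tropical geometry. In this section $M$ and $N$ are any loopless matroids on $E=P\sqcup A\sqcup S$ with $r(M)+r(N)=|A|+2|P|$. We write $Z=\prod_iZ_i$ and
\[
D(M,N;Z)=\deg\big((\Sigma_M\times\Sigma_N)\cdot Z\big).
\]
A point $p=(x,y)$ of $\R^E\times\R^E$ is also viewed as a configuration of points $p_i=(x_i,y_i)$ in the plane.

\subsection{\textsf{Bergman fans and stable intersections}}

A vector $x$ lies in $\Sigma_M$ when its minimum on each circuit is attained at least twice. Equivalently, all the sets $\{i:x_i\ge s\}$ are flats. The maximal cones have weight $1$ and correspond to complete flags of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_{r(M)}=E$ \cite{AK}. The indicator vectors of the \emph{blocks} $F_k-F_{k-1}$ form a lattice basis of the span of the cone.

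We write $C_M(B,c)$ for the fundamental circuit of $c$ with respect to a basis $B$. The next lemma is the known description of a Bergman fan around a basis; see \cite{Rincon}.

\begin{lm}\label{lm:chart}
Let $B$ be a basis of $M$. Every $x\in\R^E$ satisfying
\begin{equation}\label{eq:chart}
x_c=\min\{x_b: b\in C_M(B,c)-c\}\qquad\text{for all }c\in E-B
\end{equation}
lies in $\Sigma_M$. If $x$ is in the relative interior of a maximal cone, then the bases $B$ satisfying \eqref{eq:chart} are exactly the transversals of the blocks of that cone.
\end{lm}

\begin{proof}
Condition \eqref{eq:chart} says that $\{i:x_i\ge s\}=\cl\{b\in B:x_b\ge s\}$ for every $s$. This proves the first claim. In the interior of a maximal cone, the condition says that $|B\cap F_k|=k$ for all $k$, which means that $B$ is a transversal. Finally, every transversal is a basis, since its $k$th element is outside the closure of the earlier ones.
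\end{proof}

We use the fan displacement rule \cite{FS}, \cite[Section 3.6]{MS} in the following form. For generic $v$, the set $(\Sigma_M\times\Sigma_N)\cap(v+Z)$ is finite. Each of its points is interior to a maximal cone $\sigma\times\tau$ of $\Sigma_M\times\Sigma_N$, and to the translate of the maximal cone of $Z$ given by some tuple $\rho$. Its multiplicity is $|\Delta|$, where $\Delta$ is the determinant of the linear forms
\begin{equation}\label{eq:forms}
\rho_i^y\,x_i-\rho_i^x\,y_i\quad(i\in A),\qquad x_q,\ y_q\quad(q\in P)
\end{equation}
on a lattice basis of the span of $\sigma\times\tau$. The multiplicities add up to $D(M,N;Z)$. By scaling, the rule extends to lists $R_i$ of rational vectors with sum zero. If a list repeats a direction, we count each intersection point once for each tuple $\rho$.

The \emph{steepness} of $\rho_i$ is $|\rho_i^y/\rho_i^x|$. A tuple $\rho$ is \emph{general} if none of its vectors lies on an axis and
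\[
\prod_{i\in A}|\rho_i^y/\rho_i^x|^{\epsilon_i}\ne1\qquad\text{for all nonzero }\epsilon\in\{-1,0,1\}^A.
\]
The lists $R_i$ are \emph{general} if all their tuples are.

\begin{lm}\label{lm:perturb}
Append a zero vector to each $R_i$. The resulting lists are limits of general rational lists with sum zero in which each original vector stays in its quadrant. Along any sequence of rational lists with sum zero converging to them, the degree converges to $D(M,N;Z)$.
\end{lm}

\begin{proof}
Move the original vectors slightly into the interiors of their quadrants, and let the new vector restore the sum. Each vector ranges over an open set, independently for different $i$. So the choices that are not general lie in a proper algebraic subset.

Given a convergent sequence, choose $v$ generic for all its members and for the limit. Fix $\sigma\times\tau$ and one position in each list. If the limiting determinant is zero, then the corresponding contribution tends to zero. Otherwise the affine spans of the two cones meet in one point, which varies continuously. By genericity, the limit point is either interior to both cones or outside one of them. In both cases the contribution converges to that of the limit.
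\end{proof}

\subsection{\textsf{The exchange graph of two matroids}}

\begin{defin}
A set $B\subseteq A$ is \emph{admissible} if $B\cup P$ is a basis of $M$ and $(A-B)\cup P$ is a basis of $N$. From now on, $b$ denotes an element of $B$ and $c$ an element of $A-B$. The \emph{exchange graph} of $B$ has vertex set $A$ and arcs
\[
c\to b\ \text{ if }\ b\in C_M(B\cup P,c),\qquad b\to c\ \text{ if }\ c\in C_N((A-B)\cup P,b).
\]
A vertex is \emph{capped} if the circuit defining its outgoing arcs meets $P$. Two vertices are \emph{neighbors} if some arc joins them.
\end{defin}

Since there are no loops, every vertex is capped or has an outgoing arc. We give each vertex an input and an output coordinate on $\R^2$:
\[
\In_c(x,y)=x,\quad\Out_c(x,y)=y,\qquad\In_b(x,y)=y,\quad\Out_b(x,y)=x.
\]
We abbreviate $\In_i(p_i)$ to $\In(p_i)$, and similarly for $\Out$. Thus $\rho^B=\prod_i\In(\rho_i)$. Let $\theta_i$ be the vector with input $1$ and output $0$, so $\theta_b$ points north and $\theta_c$ points east. When $\In(\rho_i)\neq0$, put $\kappa_i=|\Out(\rho_i)/\In(\rho_i)|$. The \emph{gain} of a directed cycle is the product of the $\kappa_i$ over its vertices. For a general tuple no cycle has gain $1$.

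Define $H:(\R^2)^A\to\R^A$ by
\begin{equation}\label{eq:H}
H_i(p)=\In(p_i)-\min_{i\to j}\Out(p_j),
\end{equation}
where \emph{the minimum includes an extra term $0$ if $i$ is capped}. We keep this convention for all minima over outgoing arcs.

Given $v$, we also need a translated map $H^v$. Put $(x_i,y_i)=v_i+p_i$ for $i\in A$ and $(x_q,y_q)=v_q$ for $q\in P$. Let $H^v_c(p)$ be the left side minus the right side of \eqref{eq:chart} for $x$ and the basis $B\cup P$ of $M$. Define $H^v_b(p)$ in the same way, using $y$ and the basis $(A-B)\cup P$ of $N$. Then $H^v-H$ is bounded.

For any tuple $\rho$ of nonzero vectors, consider the piecewise affine map $t\mapsto H^v((t_i\rho_i)_{i\in A})$ on $\R_{\ge0}^A$. Changing $\In(v_i)$ only adds a constant to its $i$th coordinate. Hence for generic $v$ it has finitely many zeros, they lie in $\R^A_{>0}$, and near each of them it is affine and invertible. Let $\nu_B(\rho)$ be the sum of the signs of its Jacobian determinants at these zeros. We use only finitely many tuples at a time, and we take $v$ generic for all of them.

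The next lemma expands a determinant in the same way as the intersection pairing of tropical homology \cite{MZ}.

\begin{lm}\label{lm:split}
If the lists $R_i$ are general, then
\[
D(M,N;Z)=\sum_{B\text{ admissible}}\ \sum_\rho\rho^B\,\nu_B(\rho).
\]
\end{lm}

\begin{proof}
Fix an intersection point $p$, with its cone $\sigma\times\tau$, tuple $\rho$, and determinant $\Delta$. Expand $\Delta=\sum_{B\subseteq A}\Delta_B$ multilinearly. Here $\Delta_B$ keeps the term $\rho_b^yx_b$ of \eqref{eq:forms} for $b\in B$, and the term $-\rho_c^xy_c$ for $c\in A-B$. Then $\Delta_B\ne0$ exactly when $B\cup P$ and $(A-B)\cup P$ are transversals of the blocks of $\sigma$ and $\tau$, and in that case $|\Delta_B|=|\rho^B|$. By Lemma \ref{lm:chart}, this happens exactly when $B$ is admissible and $p$ satisfies \eqref{eq:chart} for both bases.

For fixed admissible $B$ and fixed $\rho$, such points $p$ are in bijection with the zeros counted by $\nu_B(\rho)$. Indeed, at a zero the remaining equations \eqref{eq:chart} determine the coordinates indexed by $S$, and the resulting point lies in $\Sigma_M\times\Sigma_N$ by Lemma \ref{lm:chart}.

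At such a point each minimum is attained once, at the basis element in the relevant block. For $i,j\in A$, let $Q_{ij}$ be $1$ if $j$ attains the minimum for $i$, and $0$ otherwise. Let $I$ and $O$ be the diagonal matrices with entries $\In(\rho_i)$ and $\Out(\rho_i)$. The Jacobian matrix at the zero is $I-QO$. On the other hand, the output coordinates together with the $x_q,y_q$ are coordinates on the span of $\sigma\times\tau$. Writing \eqref{eq:forms} in these coordinates gives
\[
\frac{\Delta}{\Delta_B}=\det(1-I^{-1}OQ)=\det(1-QOI^{-1})=\frac{\det(I-QO)}{\rho^B}.
\]
Therefore $\sgn(\Delta)\Delta_B=\rho^B\sgn\det(I-QO)$. Summing over $B$ gives $|\Delta|$, and summing over $p$ finishes the proof.
\end{proof}

\subsection{\textsf{Degrees of piecewise linear maps}}

A continuous, positively homogeneous map $h:\R^A\to\R^A$ is \emph{nondegenerate} if $h^{-1}(0)=\{0\}$. It is then proper and has a Brouwer degree. We use three standard facts. The degree is unchanged by a deformation through nondegenerate maps, and by passing to a continuous map at bounded distance. It is the sum of the local degrees over any finite fiber. In particular, it is zero if $h$ is not surjective.

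Let $\alpha$ and $\omega$ be tuples of nonzero vectors. Let $\gamma_i$ be the path that arrives at the origin along the ray of $\alpha_i$ and leaves along the ray of $\omega_i$:
\[
\gamma_i(t)=-t\alpha_i\quad(t\le0),\qquad\gamma_i(t)=t\omega_i\quad(t\ge0).
\]
Put $h_{\alpha,\omega}(t)=H\big((\gamma_i(t_i))_{i\in A}\big)$. If this map is nondegenerate, we may replace $H$ by $H^v$ and count zeros in each orthant. This gives
\begin{equation}\label{eq:orthants}
\deg h_{\alpha,\omega}=\sum_{J\subseteq A}(-1)^{|J|}\,\nu_B(\alpha_J,\omega_{A-J}).
\end{equation}
It is convenient to extend $\nu_B$ multilinearly to formal combinations of symbols $[\alpha_i]$. Then \eqref{eq:orthants} is the value of $\nu_B$ with $[\omega_i]-[\alpha_i]$ in the $i$th slot.

\section{\textsf{Proof of the main theorem via topological degrees}}\label{sec:proof}

In this section $M$ is connected, $n\ge2$, and $N=M^\perp$. A set $B\subseteq A$ is then admissible exactly when $B\cup P$ and $B\cup S$ are both bases of $M$. Fix such a set, and put
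\[
\delta_B(\rho)=\deg h_{\rho,\theta}
\]
whenever this map is nondegenerate. Duality enters the computation of $\delta_B$ through the following lemma.

\begin{lm}\label{lm:twoway}
If an arc has an uncapped endpoint, then its reverse is also an arc. If a nonempty set $U\subseteq A$ consists of uncapped vertices and no arc leaves it, then $U=E$.
\end{lm}

\begin{proof}
Recall that $b\to c$ if and only if $b\in C_M(B\cup S,c)$. If $c$ is uncapped, then $C_M(B\cup P,c)\subseteq B\cup c$, so this circuit equals $C_M(B\cup S,c)$. Hence $c\to b$ if and only if $b\to c$. Dually, if $b$ is uncapped, then the cocircuit defining its outgoing arcs lies in $(A-B)\cup b$. So it is the fundamental cocircuit of $b$ with respect to $B\cup P$, and the same equivalence holds.

This also shows that an uncapped vertex has the same neighbors in the exchange graph as in the fundamental graph of the basis $B\cup P$. The latter graph has vertex set $E$, and it is connected because $M$ is \cite[Section 4.3]{Oxley}. The second claim follows.
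\end{proof}

The next lemma tells us which rotations of the vectors $\rho_i$ preserve $\delta_B(\rho)$.

\begin{lm}\label{lm:nondeg}
The map $h_{\rho,\theta}$ is nondegenerate under the following conditions, which hold for every general tuple:
\begin{enumerate}
\item[(a)] no $\rho_b$ points east and no $\rho_c$ points north;
\item[(b)] $\In(\rho_i)\neq0$ for every capped $i$;
\item[(c)] the vectors of two neighbors never point in the same direction;
\item[(d)] no directed cycle with all its vectors in the interior of $\SW$ has gain $1$.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose $H(p)=0$ for some $p\ne0$ in which each $p_i$ is a nonnegative multiple of $\rho_i$ or $\theta_i$. Call an arc $i\to j$ \emph{tight} if $\In(p_i)=\Out(p_j)$. If the reverse of a tight arc is an arc, then also $\In(p_j)\le\Out(p_i)$, so $p_j\le p_i$ coordinatewise.

We claim that if $p_i\ne0$, then there is a tight arc $i\to j$ with $p_j\ne0$. If $i$ is capped, then $\In(p_i)<0$ by (b) and \eqref{eq:H}, and the claim follows. If $i$ is uncapped, take any tight arc $i\to j$. Its reverse is an arc by Lemma \ref{lm:twoway}. So $p_j=0$ would give $\In(p_i)=0$ and $\Out(p_i)>0$, contrary to (a).

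Hence there is a cycle of tight arcs on which $p$ is nowhere zero. If all its arcs can be reversed, then $p$ weakly decreases around it and is therefore constant. Two neighbors $b,c$ then have $p_b=p_c\ne0$, contrary to (a) or (c).

Otherwise some arc $i\to j$ of the cycle cannot be reversed. Both its endpoints are capped, so $\Out(p_j)=\In(p_i)<0$ and $\In(p_j)<0$. Thus $p_j$ is interior to $\SW$. This holds at the head of every such arc, and $p$ weakly decreases along the other arcs. So the whole cycle lies in the interior of $\SW$. Multiplying the equations $|\In(p_i)|=\kappa_j|\In(p_j)|$ around it shows that its gain is $1$, contrary to (d).
\end{proof}

\begin{lm}\label{lm:block}
Suppose $h_{\rho,\theta}$ is nondegenerate and $\In(\rho_i)\ge0$. If $i$ is capped, or if there is an arc $i\to j$ with $\Out(\rho_j)\le0$, then $\delta_B(\rho)=0$.
\end{lm}

\begin{proof}
The $i$th coordinate of $h_{\rho,\theta}$ is nonnegative everywhere, so the map is not surjective.
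\end{proof}

We can now compute the degrees.

\begin{lm}\label{lm:degree}
Let $\rho$ be general, and let $U,F,K,G$ index its vectors in $\NE,\SE,\SW,\NW$.
\begin{enumerate}
\item Suppose $U=\emptyset$. Then $\delta_B(\rho)=1$ if the following three conditions hold, and $\delta_B(\rho)=0$ otherwise.
\begin{enumerate}
\item[(F)] Each $c\in F-B$ is uncapped, and its neighbors lie in $F$ and have less steep vectors.
\item[(G)] Each $b\in G\cap B$ is uncapped, and its neighbors lie in $G$ and have steeper vectors.
\item[(K)] Each directed cycle contained in $K$ has gain less than $1$.
\end{enumerate}
\item Suppose $U\ne\emptyset$. Then $\delta_B(\rho)=(-1)^{n+1}$ if $U=E$ and $\rho_b$ is less steep than $\rho_c$ for all neighbors $b,c$. Otherwise $\delta_B(\rho)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
We deform $\rho$ while keeping conditions (a)--(d), so the degree does not change. The sets $U,F,K,G$ always refer to the original tuple.

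\medskip
1. We go through the elements $c\in F-B$ from the steepest to the least steep. There are four cases.
\begin{itemize}
\item If $c$ is capped or has a neighbor in $K\cup G$, then $\delta_B=0$ by Lemma \ref{lm:block} with $i=c$.
\item Otherwise, if $c$ has a neighbor $b\in U$, then $b\to c$, and $\delta_B=0$ by Lemma \ref{lm:block} with $i=b$.
\item Otherwise, if $c$ has a steeper neighbor $b\in F$, rotate $\rho_b$ clockwise until it points south. By the choice of $c$, it never meets the direction of an element of $A-B$. Its input stays nonzero, and it does not enter the interior of $\SW$. At the end $\Out(\rho_b)=0$, so $\delta_B=0$ by Lemma \ref{lm:block} with $i=c$.
\item In the remaining case, $c$ satisfies (F). Rotate $\rho_c$ clockwise until it points west. The vertex $c$ is uncapped, and its neighbors lie in the interior of $\SE$ and are less steep. So (a)--(d) are preserved.
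\end{itemize}
Thus $\delta_B=0$ if (F) fails. If (F) holds, we reach a tuple with $\rho_c=-\theta_c$ for all $c\in F-B$.

\medskip
2. The definition of $H$ and Lemmas \ref{lm:twoway}--\ref{lm:block} are symmetric under exchanging $x$ with $y$ and $B$ with $A-B$. We may therefore apply the same procedure to $G\cap B$, from the least steep element to the steepest. Either (G) fails and $\delta_B=0$, or we reach $\rho_b=-\theta_b$ for all $b\in G\cap B$.

Now no $\rho_c$ lies in the closure of $\SE$, and no $\rho_b$ lies in the closure of $\NW$. Within these closed quadrants, we rotate $\rho_b$ to the south for $b\in F\cap B$, and $\rho_c$ to the west for $c\in G-B$. After rescaling, $\rho_i=-\theta_i$ for all $i\in F\cup G$.

\medskip
3. Suppose $U=\emptyset$. Rescale so that $\In(\rho_i)=-1$ for all $i$. The map $h=h_{\rho,\theta}$ becomes
\[
h_i(t)=t_i-\min\big(\{0\}\cup\{\kappa_jt_j: i\to j\}\big),
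\]
where $\kappa_j=0$ for $j\notin K$.

Assume (K), and replace $\kappa$ by $s\kappa$ with $0\le s\le1$. A zero $t$ of the new map has $t\le0$. If $t_i<0$, then $t_i=s\kappa_jt_j$ for some arc $i\to j$ with $j\in K$ and $t_j<0$. Following such arcs would produce a cycle in $K$ of gain at least $1$. So all these maps are nondegenerate. At $s=0$ we have the identity, and hence $\delta_B=1$.

If (K) fails, then some cycle in $K$ has gain $\lambda>1$. A solution of $h(t)=(-1,\dots,-1)$ would satisfy $t_i<0$ and $t_i<\kappa_jt_j$ on every arc. Going around the cycle gives $t_i<\lambda t_i<t_i$, which is absurd. So $h$ is not surjective and $\delta_B=0$. This proves part 1.

\medskip
4. Suppose $U\ne\emptyset$. After steps 1 and 2 we have $\Out(\rho_j)\le0$ for all $j\notin U$. By Lemmas \ref{lm:block} and \ref{lm:twoway}, $\delta_B=0$ unless $U=E$. So assume $U=E$. In this case nothing has been rotated, no vertex is capped, and the exchange graph is symmetric and connected.

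Suppose $\rho_b$ is steeper than $\rho_c$ for two neighbors, and choose $m$ between their slopes. The path $\gamma_b$ lies in the half-plane $y\ge mx$, and $\gamma_c$ lies in $y\le mx$. Therefore
\[
h_b+mh_c\ge(y_b-y_c)+m(x_c-x_b)\ge0
\]
everywhere, and $\delta_B=0$.

Otherwise we deform the slopes linearly and rescale, reaching $\rho_b=(2,1)$ and $\rho_c=(1,2)$ for all $b$ and $c$. Consider the map $f=h_{-\rho,\rho}$, which is given by
\[
f_i(t)=t_i-2\min_{i\to j}t_j.
\]
A zero of $f$ satisfies $t_i\le2t_j\le4t_i$ for neighbors $i,j$, so $t\ge0$. Each coordinate is twice another one, so there is no smallest positive coordinate, and $t=0$. Thus $f$ is nondegenerate. Since $[\rho_i]-[-\rho_i]=([\theta_i]-[-\rho_i])-([\theta_i]-[\rho_i])$, equation \eqref{eq:orthants} gives
\[
\deg f=\sum_{J\subseteq E}(-1)^{|J|}\,\delta_B(\rho_J,-\rho_{E-J}).
\]
All the tuples here satisfy (a)--(d). The terms with $\emptyset\ne J\ne E$ vanish by Lemma \ref{lm:block} and connectivity. The term $J=\emptyset$ vanishes by the last argument of step 3, since two neighbors form a cycle of gain $4$. Hence $\deg f=(-1)^n\delta_B(\rho)$.

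\medskip
5. It remains to show that $\deg f=-1$. Fix a vertex $o$, and let $\ell(i)$ be the distance from $i$ to $o$. We solve $f_o(t)=-1$ and $f_i(t)=0$ for $i\ne o$.

A solution satisfies $t_i\le2t_j$ for all neighbors $i,j$, and $t_o\le4t_o-1$. So $t_o>0$, all coordinates are positive, and $t_i\le2^{\ell(i)}t_o$. Each $i\ne o$ has a neighbor with half its value, and this descent can only stop at $o$. Hence $t_i=2^{\ell(i)}t_o$ for all $i$, and the equation at $o$ gives $t_o=1/3$. This point is the unique solution.

Near it, for $i\ne o$, the function $f_i$ is $t_i$ minus a function of the coordinates closer to $o$. Therefore $t_o$ and the $f_i$ with $i\neq o$ form a positively oriented system of local coordinates. In these coordinates,
\[
f_o=-3t_o-2\min_{o\to j}f_j,
\]
which is decreasing in $t_o$. The local degree is $-1$, as required.
\end{proof}

The last ingredient is the optimality criterion for weighted matroid intersection \cite[Section 41.3]{Schrijver}. Let $X$ be a common basis of matroids $M_1$ and $M_2$ whose elements have real weights. For $b\in X$ and $c\notin X$, draw $c\to b$ if $X-b+c$ is a basis of $M_1$, and $b\to c$ if it is a basis of $M_2$. Then $X$ has maximum weight among the common bases if and only if no directed cycle has more weight outside $X$ than inside $X$.

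\begin{proof}[Proof of Theorem \ref{thm:main}.2]
Each term of the formula is continuous while the vectors stay in their quadrants, and it tends to zero if one of its vectors does. By Lemma \ref{lm:perturb}, we may assume that the lists are general.

Expand $\delta_B(\rho)$ by \eqref{eq:orthants}, multiply by $\rho^B$, and sum over $\rho$. If $i\notin J$, then $\nu_B(\rho_J,\theta_{A-J})$ does not depend on $\rho_i$, and $\sum_{\rho_i\in R_i}\In(\rho_i)=0$. So only $J=A$ survives, and Lemma \ref{lm:split} gives
\begin{equation}\label{eq:sumdelta}
D(M;Z)=\sum_\rho\ \sum_{B\text{ admissible}}(-1)^{|A|}\rho^B\,\delta_B(\rho).
\end{equation}
We evaluate the inner sum with Lemma \ref{lm:degree}. Note that $\wt_Y(X)$ is the product of the steepnesses over $X$, times a factor that does not depend on $X$. So a basis minimizes $\wt_Y$ exactly when each element outside it is the steepest in its fundamental circuit.

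Suppose some $\rho_i$ is in $\NE$. Then the inner sum vanishes unless $U=E$. If $U=E$, only the minimum weight basis contributes, and it gives $-\min_\rho(M)$.

Now suppose no $\rho_i$ is in $\NE$. Condition (F) says that $B\cap F$ is the minimum weight basis $B_F$ of $M|F$. Condition (G) says that $G-B$ is the basis of $M^\perp|G$ with the largest product of steepnesses. Equivalently, $B\cap G$ is the minimum weight basis $B_G$ of $(M^\perp|G)^\perp=M/(E-G)$.

Let $M'=M/F\setminus G$. For $X\subseteq K$, the set $B=B_F\cup X\cup B_G$ is admissible exactly when $X\cup P$ and $X\cup S$ are bases of $M'$, that is, when $X$ is feasible. If feasible sets exist, they are the common bases of $M_1=M'/P\setminus S$ and $M_2=M'/S\setminus P$. The exchange graph of $B$, restricted to $K$, is the graph in the optimality criterion. Weight each element by the logarithm of its steepness. The logarithm of the gain of a cycle is then its weight outside $X$ minus its weight inside $X$. So (K) holds exactly when $X$ maximizes $\wt_K$, and the maximizer is unique because $\rho$ is general.

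Thus at most one $B$ contributes, and its contribution is $\prod_i(-\In(\rho_i))$. The negative factors are those with $i\in F-B_F$ or $i\in B_G$. There are $|F|-r(F)+r-r(E-G)$ of them, so the inner sum in \eqref{eq:sumdelta} equals $\Phi(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.1]
The clockwise order lists $F$ by increasing steepness, then $K$ by decreasing steepness, then $G$ by increasing steepness. So $B_{\rm cw}(\rho)$ is the union of a minimum weight basis of $M|F$, a maximum weight basis of $M/F\setminus G$, and a minimum weight basis of $M/(E-G)$. By continuity this remains true for vectors on the axes. The sign count above gives $\Phi(\rho)=(-1)^n\rho^{B_{\rm cw}(\rho)}$. If all the vectors are in $\NE$, the counterclockwise order is by increasing steepness, so $\min_\rho(M)=\rho^{B_{\rm ccw}(\rho)}$.
\end{proof}

In the first sum of Theorem \ref{thm:main}.1 we may ignore every tuple with a vector pointing east or north. Indeed, the first element of the order lies in $B_{\rm cw}(\rho)$ and the last does not, so such a term has a zero factor.

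\begin{proof}[Proof of Corollary \ref{cor:slopes}]
Take $R_e=\{\pm(0,1)\}$ and $R_i=\{\pm(1,-d_i)\}$ for $i\neq e$. Forgetting $y_e$ pushes $\Sigma_{M^\perp}$ forward to $\Sigma_{M^\perp\setminus e}=\Sigma_{(M/e)^\perp}$, since $e$ is not a coloop of $M^\perp$ \cite{Shaw}. By the projection formula, the number we want is $D(M;Z)$.

The second sum in Theorem \ref{thm:main}.1 is empty. In the first, we may assume that $\rho_e=(0,-1)$ and that $F=\{i:\rho_i=(1,-d_i)\}$ contains only elements with $d_i>0$. The clockwise order lists $F$ by increasing $d_i$, then $e$, then the other elements by increasing $d_i$. The term vanishes unless $e$ is in the greedy basis, that is, unless $e\notin\cl(F)$. In that case it equals
\[
(-1)^{|F|-r(F)}g(M|F)\cdot(-1)^{r-r(F)-1}g\big(M/(F\cup e)\big).
\]
This proves the formula. For $d=(1,\dots,1)$ it becomes
\[
(-1)^{r-1}\sum_{F\subseteq E-e}(-1)^{|F|}\big(r(F\cup e)-r(F)\big)=(-1)^r\sum_{X\subseteq E}(-1)^{|X|}r(X),
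\]
which is Crapo's definition of $\beta(M)$ \cite{Crapo}.
\end{proof}

\begin{smpl}
Let $M$ have rank $2$ and parallel classes $\{e\},\{1,2\},\{3\}$, and let $0<d_1\le d_2\le d_3$. The sets $F=\emptyset,1,2,3,12$ contribute $-d_1,\,d_1,\,d_2,\,d_3,\,-d_1$, for a total of $d_2+d_3-d_1$. This is the number of complex solutions of
\[
\frac{u_1}{z^{d_1}}+\frac{u_2}{z^{d_2}}+\frac{u_3}{(z-1)^{d_3}}=0
\]
for generic $u$. For $d=(1,1,1)$ it is $\beta(M)=1$.
\end{smpl}

\begin{proof}[Proof of Corollary \ref{cor:tutte}]
Each list consists of the nonzero vectors among $(\eta,0)$, $(l-\eta,-k)$, $(-l,k-\xi)$, $(0,\xi)$. None is in $\NE$, and by the convexity condition they are in weakly clockwise order. Only the middle two contribute. Let $X$ be the set of elements that choose $(l-\eta,-k)$, and put $X$ first in case of a tie. The greedy basis has $r(X)$ elements in $X$, so
\[
D(M;Z)=\sum_{X\subseteq E}k^{r(X)}(\eta-l)^{|X|-r(X)}(\xi-k)^{r-r(X)}\,l^{\,n-r-|X|+r(X)}.
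\]
This is the corank--nullity expansion of $k^rl^{\,n-r}T_M(\xi/k,\eta/l)$.
\end{proof}

\section{\textsf{Arbitrary pairs of matroids via monotone maps}}\label{sec:pairs}

We return to two arbitrary loopless matroids, as in Section \ref{sec:prelim}. The flip product of \cite{CDGGGS} is the case where $|P|=1$, $S=\emptyset$, and every curve is a line of slope $-1$. Lemma \ref{lm:twoway} is no longer available, but a different choice of paths still gives degrees that we can evaluate.

Fix an admissible set $B$ and a general tuple $\rho$. For $u\in\R^A_{\ge0}$ put
\[
m_i(u)=\frac{1}{\In(\rho_i)}\ \min_{i\to j}\ \Out(\rho_j)\,u_j,
\]
with the extra term $0$ in the minimum if $i$ is capped. A \emph{witness} is a nonzero $u\ge0$ such that $u_i\le m_i(u)$ whenever $u_i>0$. Let $\mathcal W(B,\rho)$ be the simplicial complex of subsets of $A$ that do not contain the support of any witness.

\begin{thm}\label{thm:pairs}
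If the lists $R_i$ are general, then
\[
D(M,N;Z)=\sum_{B\text{ admissible}}\ \sum_\rho\ |\rho^B|\sum_{W\in\mathcal W(B,\rho)}\Big(-\frac12\Big)^{|A-W|}.
\]
For arbitrary lists, $D(M,N;Z)$ is the limit of this expression along the general perturbations of Lemma \ref{lm:perturb}.
\end{thm}

\begin{proof}
The second claim follows from the first and Lemma \ref{lm:perturb}. For the first, put $\pi(\rho_i)=[\rho_i]-[-\theta_i]$ if $\In(\rho_i)>0$, and $\pi(\rho_i)=[\theta_i]-[\rho_i]$ if $\In(\rho_i)<0$. Let $\pi_i^0=[\theta_i]-[-\theta_i]$. Since $R_i$ has sum zero,
\[
\sum_{\rho_i\in R_i}\In(\rho_i)\,[\rho_i]=\sum_{\rho_i\in R_i}|\In(\rho_i)|\,\big(\pi(\rho_i)-\tfrac12\pi_i^0\big).
\]
Substitute this into Lemma \ref{lm:split} and expand, letting $W$ be the set of slots in which $\pi(\rho_i)$ is chosen. After rescaling the parameters, the map that \eqref{eq:orthants} attaches to this choice is
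\[
h_i(t)=t_i-\In(\rho_i)\,m_i(u(t)),\qquad
u_j(t)=\begin{cases}\max\{0,\ t_j/\In(\rho_j)\}&\text{if }j\in W,\\0&\text{if }j\notin W.\end{cases}
\]
If $h(t)=0$ and $t_i\ne0$, then $|t_i|=\kappa_j|t_j|$ for some arc $i\to j$. This would lead to a cycle of gain $1$, so $h$ is nondegenerate. It remains to show that $\deg h$ is $1$ for $W\in\mathcal W(B,\rho)$, and $0$ otherwise. We use a standard argument from nonlinear Perron--Frobenius theory; compare \cite{LN}.

Suppose $W\in\mathcal W(B,\rho)$, and replace each $m_i$ by $sm_i$ with $0\le s\le1$. At a zero $t$ of the new map, $u=u(t)$ satisfies $u_i=sm_i(u)\le m_i(u)$ on its support. Hence $u=0$, and then $t=0$. So $h$ deforms to the identity through nondegenerate maps, and $\deg h=1$.

Suppose instead that $W$ contains the support $V$ of a witness $u^0$. For $i\in V$ we have $m_i(u^0)>0$. If $\In(\rho_i)>0$, this forces $i$ to be uncapped and $\Out(\rho_j)>0$ for all arcs $i\to j$. If $\In(\rho_i)<0$, it forces $\Out(\rho_j)<0$ for some arc $i\to j$, and the minimum may be restricted to such arcs. In both cases $m_i$ is nonnegative and weakly increasing on $\R^A_{\ge0}$.

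Assume that $h_i(t)=\In(\rho_i)$ for all $i$. Then $u=u(t)$ satisfies $u_i=1+m_i(u)$ for $i\in V$. Let $\lambda=\min_{i\in V}u_i/u^0_i$, so that $u\ge\lambda u^0$. For every $i\in V$,
\[
u_i\ge1+\lambda\,m_i(u^0)\ge1+\lambda u_i^0,
\]
contradicting the choice of $\lambda$. So $h$ is not surjective, and $\deg h=0$.
\end{proof}

\end{document}
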